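\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sch}{Schr\"{o}dinger }

\begin{document}

\title{Sharp continuum limit of resonances for discrete \Sch operators
with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
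We prove that the resonances of discrete \Sch operators converge to those of
the continuous operator, with optimal rates and in an optimal region.
The singular part of the potential may be a form bounded distribution with lower
relative bound less than one, plus a nonnegative integrable function.
For Coulomb potentials the convergence holds on all sheets of the logarithmic
Riemann surface. The error is $O(h^{2s})$ if the potential maps $H^{1+s}$ to
$H^{s-1}$ and the operator domain lies in $H^{1+s}$, $0<s\le1$, and we find its
leading term when $s=1$. This improves theorems of Kameoka and Nakamura, whose
bound in the Coulomb case is $O(h^{1/3})$. A main ingredient is an inequality
showing that averaging with the quadratic B-spline preserves lower form bounds
with the same constants.
\end{abstract}

\section{Introduction}

We study how well the resonances of
\[
H=-\Delta+V\quad\text{on }L^2(\RR^d)
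\]
are approximated, as $h\to0$, by those of
\[
H_h=T_h+V_h\quad\text{on }\ell^2(h\ZZ^d),\qquad
T_hu(x)=h^{-2}\sum_{|y-x|=h}(u(x)-u(y)).
\]
Kameoka and Nakamura \cite{KN} proved convergence in a region adjoining the
positive real axis, for the sum of an exterior dilation analytic potential and
an exponentially decaying one with $-\Delta$-compact singularities.
We enlarge the class of potentials and the region, and we determine the rate.

We write $\hat u(\zeta)=\int u(x)e^{-ix\cdot\zeta}dx$ and
$\la x\ra=(1+|x|^2)^{1/2}$. The pairing $\la\cdot,\cdot\ra$ is bilinear, and
$\la f,f'\ra_h=h^d\sum_{x\in h\ZZ^d}f(x)f'(x)$. The norm of $\ell^2(h\ZZ^d)$
is $\la u,\bar u\ra_h^{1/2}$.

A \emph{kernel} is a real function $\phi$ such that $\hat\phi$ is entire,
$\hat\phi(0)=1$, and $|\hat\phi(\xi+i\eta)|\lesssim\prod_j\la\xi_j\ra^{-3}$
for $\eta$ in any bounded set. Thus $\phi\in C^1$, and $\phi$, $\nabla\phi$
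decay faster than any exponential. The regularizing functions of \cite{KN} are
kernels. With $\phi_h=h^{-d}\phi(\cdot/h)$, we set
\begin{equation}\label{Vh}
V_h=(\phi_h*V)|_{h\ZZ^d}.
\end{equation}
We say that $\phi$ is \emph{of second order} if it satisfies the Strang--Fix
type conditions (cf.\ \cite{SF})
\[
\hat\phi(2\pi m)=0\ \ (m\in\ZZ^d\setminus\{0\}),\qquad
\nabla\hat\phi(2\pi m)=0\ \ (m\in\ZZ^d).
\]
Let $B$ be the quadratic B-spline,
$\hat B(\xi)=\prod_j(2\xi_j^{-1}\sin(\xi_j/2))^3$.
A \emph{spline kernel} is $\phi=B*\nu$, where $\nu$ is an even, compactly
supported probability measure. Spline kernels are of second order.
They include $B$ and many functions in $C_c^\infty$.

\subsection{Convergence}

\begin{asm}\label{asm1}
$V=V_1+V_2+V_3$, where the three terms are real, and the following hold for
some $0<\delta_0\le\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
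\item $V_1$ is smooth. For some $R_0,c_0,\mu>0$ it extends analytically to
$\{x+iy\mid |x|>R_0,\ |y|<c_0|x|\}$ and is $O(|x|^{-\mu})$ there.
\item $V_2$ is a distribution, and multiplication by $e^{\delta\la x\ra}V_2$
is bounded from $H^1$ to $H^{-1}$ for every $\delta<\delta_0$.
\item $V_3\ge0$ and $e^{\delta|x|}V_3\in L^1$ for every $\delta<\delta_0$.
\item There are $0\le b<1$ and $C$ such that
$\la V,|u|^2\ra\ge-b\|\nabla u\|^2-C\|u\|^2$ for $u\in C_c^\infty$.
\end{enumerate}
\end{asm}

We define $H$ by its quadratic form. This form is closed on
$H^1\cap L^2(V_3dx)$, in which $C_c^\infty$ is dense \cite{Sim}.

We write $z=k^2$, where $k$ lies on the Riemann surface of the logarithm and
$0<\arg k<\pi$ is the physical sheet. We consider three regions.
\begin{itemize}
\item[(I)] In general,
$\Sigma=\{-\arctan c_0<\arg k<\pi+\arctan c_0,\ \IM k>-\delta_0/2\}$.
\item[(II)] If $V_1=0$, then
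$\Sigma=\{0<\arg k<\pi\}\cup\{|\IM k|<\delta_0/2\}$, the second set being taken
on all sheets.
\item[(III)] If $\delta_0=\infty$ and $V_1$ can be rotated up to the angle
$\theta_0\in(0,\infty]$, then $\Sigma=\{-\theta_0<\arg k<\pi+\theta_0\}$.
\end{itemize}
The condition in (III) means the following. For each $\theta_1<\theta_0$ there
are functions $V_1^\theta$, $|\theta|\le\theta_1$, analytic and uniformly
$O(|x|^{-\mu})$ in a common set of the form in (1), such that $V_1^0=V_1$ and
$V_1^{\theta+\theta'}(x)=V_1^\theta(e^{i\theta'}x)$ for small $\theta'$.

Resonances are the poles of the continuation of $\la f',(H-k^2)^{-1}f\ra$ from
a neighborhood of $k=i$, for compactly supported $f,f'\in L^2$.
The \emph{multiplicity} is the rank of the residue in $z$, viewed as a bilinear
form in $f,f'$. The \emph{order} is the largest order of the pole.
For $H_h$ we use the same definitions with finitely supported $f,f'$.

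\begin{thm}\label{thm1}
Suppose Assumption~\ref{asm1} and one of the following.
\begin{itemize}
\item[(a)] $V_h$ is given by \eqref{Vh} with a spline kernel.
\item[(b)] $V_h$ is given by \eqref{Vh} with any kernel, $V_3=0$,
$V_2\in L^1_{\mathrm{loc}}$, and $|e^{\delta\la x\ra}V_2|^{1/2}:H^1\to L^2$ is
compact for $\delta<\delta_0$.
\item[(c)] $V_h=V|_{h\ZZ^d}$, $V_3=0$, and $V_2$ is continuous and
$O(e^{-\delta|x|})$ for $\delta<\delta_0$.
\end{itemize}
Let $\Sigma$ be as in (I), (II) or (III). Then the resolvent of $H$ continues
meromorphically to $\Sigma$. If $\Sigma'$ is a domain with
$i\in\Sigma'\Subset\Sigma$, the resolvent of $H_h$ continues meromorphically to
$\Sigma'$ for small $h$. Moreover $\Res(H_h)\to\Res(H)$ in $\Sigma$, with
multiplicities.
\end{thm}

That is, any sufficiently small disc centered at $k\in\Sigma$ contains, for
small $h$, resonances of $H_h$ whose total multiplicity equals the multiplicity
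of $k$ for $H$.

\begin{remark}
The hypotheses of \cite[Theorem~1]{KN} imply (c). Those of
\cite[Theorem~2]{KN} imply (b): by the Hausdorff--Young inequality they give
$e^{\delta|x|}V_2\in L^q$, with $q=2$ if $d\le3$ and $q>d/2$ if $d\ge4$.
Case (a) also allows $\delta$-interactions on compact hypersurfaces, and
$-c|x|^{-2}$ for all $c<(d-2)^2/4$, $d\ge3$. Coulomb potentials with finitely
many centers in $\RR^3$ belong to (III) with $\theta_0=\infty$.
\end{remark}

\begin{remark}
The region in the arXiv version of \cite{KN} is
$\{\IM z>-2\delta_0|\RE z|^{1/2},\ -2\arctan c_0<\arg z<\pi/2\}$.
Theorem~\ref{thm4}~(1) below shows that $\delta_0$ must be replaced by
$\delta_0/2$ there. The region so corrected is a proper subset of (I).
\end{remark}

\subsection{Rate of convergence}

\begin{asm}\label{asm2}
$V_3=0$, and for some $0<s\le1$ we have $D(H)\subset H^{1+s}$ and
$e^{\delta\la x\ra}V_2:H^{1+s}\to H^{s-1}$ is bounded for every
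$\delta<\delta_0$.
\end{asm}

The condition on $D(H)$ follows by a Neumann series if
$V_2:H^{1+s}\to H^{s-1}$ is compact. In particular, all the potentials of
\cite[Theorems~1,~2]{KN} satisfy Assumption~\ref{asm2} with $s=1$.

\begin{thm}\label{thm2}
In case (a) or (b) of Theorem~\ref{thm1}, suppose Assumption~\ref{asm2}, and
let $\phi$ be of second order. Let $z=k^2$, $k\in\Sigma$, be a resonance of
multiplicity $n$ and order $\ell$. Let $z_{h,1},\dots,z_{h,n}$ be the
resonances of $H_h$ converging to it. Then
\begin{equation}\label{rate}
\frac1n\sum_{j=1}^nz_{h,j}=z+O(h^{2s}),\qquad z_{h,j}=z+O(h^{2s/\ell}).
\end{equation}
If $s=n=1$, then $z_{h,1}=z+\kappa h^2+o(h^2)$, with $\kappa$ given by
\eqref{kappa} and \eqref{kappa2}.

If $d\le3$, $s=1$ and the Fourier transform of $e^{\delta\la x\ra}V_2$ is
$O(\la\xi\ra^{-2})$ for $\delta<\delta_0$, then \eqref{rate} holds in case (b)
for every kernel with $\nabla\hat\phi(0)=0$.
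\end{thm}

The last statement covers Coulomb potentials with, for example, a Gaussian
kernel. It comes from an $O(h^2)$ resolvent estimate, which replaces the
estimate $O(h^{1/3})$ of \cite[Section~4]{KN}.

Without distortion, no decay is needed. Let $I_h:\ell^2(h\ZZ^d)\to L^2(\RR^d)$
be the isometry that extends a lattice function to the function whose Fourier
transform is supported in $\Lambda_h=[-\pi/h,\pi/h]^d$.

\begin{thm}\label{thm3}
Let $0<s\le1$ and let $V$ be a real distribution that is bounded from $H^{1+s}$
to $H^{s-1}$. Suppose Assumption~\ref{asm1}~(4) and $D(H)\subset H^{1+s}$, and
use a spline kernel. Then, for $z\notin\sigma(H)$,
\[
\|I_h(H_h-z)^{-1}I_h^*-(H-z)^{-1}\|=O(h^{2s}).
\]
In particular the bound is $O(h^2)$ for every $-\Delta$-bounded $V$ with
relative bound less than one.
\end{thm}

\subsection{Optimality}

We write $\lambda(V)=\inf\sigma(H)$ and $\lambda_h(V)=\inf\sigma(H_h)$.

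\begin{thm}\label{thm4}
Let $d=1$ in (1)--(3).
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Let $\RE k_0>0>\IM k_0$. There is a smooth $V$ whose resolvent has no
meromorphic continuation to $k_0$ from above, and which is admissible both as
$V_2$ with $\delta_0=2|\IM k_0|$ and as $V_1$ with $\arctan c_0=|\arg k_0|$.
\item Let $\phi=B$, and let $V\in H^{-1}$ be real and compactly supported with
$\lambda(V)<0$. If $\lambda_h(V)-\lambda(V)=O(h^{2\sigma})$ with
$0<\sigma\le1$, then $V\in H^{\sigma'-1}$ for all $\sigma'<\sigma$.
\item Let $\phi$ be a kernel with $\hat\phi(2\pi m)\ne0$ for some integer
$m\ne0$. For any positive function $\ve(h)\to0$ there is a real $V\in C_c(\RR)$
with $\lambda(V)<0$ and $\lambda_h(V)-\lambda(V)\ne O(\ve(h))$.
\item If $d=3$, $V=-2/|x|$ and $\phi=B$, then $\lambda(V)=-1$ and
$\lambda_h(V)=-1+\frac34h^2+o(h^2)$.
\end{enumerate}
\end{thm}

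By (1), neither part of the boundary of the region (I) can be moved.
Every real, compactly supported $V\in H^{s-1}(\RR)$ satisfies
Assumptions~\ref{asm1} and \ref{asm2}. So (2) and (4) show that the exponent
$2s$ is optimal for every $s\in(0,1]$. By (3), the hypotheses of \cite{KN}
alone imply no rate at all.

We do not treat the threshold $k=0$. When $V_1\ne0$ and $\delta_0<\infty$, we
do not treat the sheets beyond (I).

\medskip

General references for resonances are \cite{CFKS,DZ}. The distortion method
goes back to Aguilar and Combes \cite{AC}; see also Hunziker \cite{H}.
Its Fourier space version is due to Cycon \cite{C}, Sigal \cite{S} and
Nakamura \cite{N}. We take from \cite{KN} the idea of applying one compactly
supported distortion to both $H$ and $H_h$, as well as the regularization
\eqref{Vh} and the way of continuing $\hat V_1$. To reach the other sheets we
let the contour wind around the origin.

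Norm resolvent convergence in the continuum limit was established by Nakamura
and Tadano \cite{NT} for continuous potentials. Cornean, Garde and Jensen
\cite{CGJ} obtained rates for bounded H\"older continuous potentials.
For other models and limits, see Isozaki, Jensen \cite{IJ}, Mikami, Nakamura,
Tadano \cite{MNT} and Keller, Pettinari, van de Ven \cite{KPV}.
Lizama \cite{L} proved strong convergence for subcritical inverse square
potentials. It is known in numerical analysis that averaging rough coefficients
restores the order of difference schemes for boundary value problems, and
Sobolev multipliers are used there for this purpose; see Jovanovi\'c and S\"uli
\cite{JS}. Our error estimate uses the standard duality argument of that
subject. The main new tool is Lemma~\ref{lem-spline}, which gives uniform
stability without any compactness of the potential.

Section~2 constructs the distorted operators. Theorem~\ref{thm1} is proved in
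Section~3, Theorems~\ref{thm2} and \ref{thm3} in Section~4, and
Theorem~\ref{thm4} in Section~5.

\section{Distortion in the Fourier space}

\subsection{The contours}

Fix a domain $\Sigma'$ with $i\in\Sigma'\Subset\Sigma$. We construct curves
$\gamma_t:[0,\infty)\to\CC$, $t\in I=[-t_0,t_0]$, and a continuous map
$\tau:\overline{\Sigma'}\to I$ with $\tau(i)=0$, such that
\begin{equation}\label{contour}
\sup|\IM\gamma_t|<\delta_0/2,\qquad k^2\notin\Gamma_{\tau(k)},\qquad
\text{where }\Gamma_t=\{\gamma_t(r)^2\mid r\ge0\}.
\end{equation}

In case (I), choose $c<c_0$ and $w\in C_c^\infty([0,\infty))$, linear near $0$
with $w(0)=0$, such that $0\le w<\delta_0/2$, $|w'|\le c$, and
$-\IM k<w(|\RE k|)$ on $\overline{\Sigma'}$. We set
\[
\gamma_t(r)=r-itw(r),\qquad t_0=1,
\]
and let $\tau(k)$ be the point of $I$ nearest to $1-(2/\pi)\arg k$.
Then \eqref{contour} follows by inspecting each quadrant.

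In cases (II) and (III) we set
\[
\gamma_t(r)=r\bigl(\cos(t\chi(r))-i\ve\sin(t\chi(r))\bigr),
\]
where $\chi\in C_c^\infty([0,\infty);[0,1])$ equals $1$ on $[0,K]$.
Write $k=|k|_\ve(\cos\vartheta+i\ve\sin\vartheta)$, where $|k|_\ve>0$ and
$\vartheta$ is continuous with $\vartheta(i)=\pi/2$.

In case (II), choose $\ve,K,\chi$ so that $|k|_\ve\le K$ on the part of
$\overline{\Sigma'}$ off the physical sheet, and $\ve r<\delta_0/2$ on the
support of $\chi$. This is possible since ellipses exhaust the strip.
Put $\tau=\pi/2-\vartheta$ and $t_0=\max|\tau|$.

In case (III), take $\ve=1$, $K>\max|k|$, and $t_0<\theta_0$ with
$-t_0<\arg k<\pi+t_0$ on $\overline{\Sigma'}$. Let $\tau(k)$ be the point of
$I$ nearest to $\pi/2-\arg k$. Choose $\chi$ so that $\sup|r\chi'(r)|$ is as
small as Lemma~\ref{lem-kernel} requires.

In both cases $k^2=\gamma_t(r)^2$ means that $r=|k|_\ve$ and
$\vartheta+t\chi(r)\in\pi\ZZ$. For $t=\tau(k)$ and $r=|k|_\ve$ this number lies
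in $(0,\pi)$, which proves \eqref{contour}.

For $t\in I$ we have $\RE\gamma_t(r)=r$ or $|\gamma_t(r)|_\ve=r$. Hence
$\gamma_t'\ne0$, the map $r\mapsto\gamma_t(r)^2$ is injective, and
$\CC\setminus\Gamma_t$ is connected. We set
\[
\Phi_t(\xi)=\gamma_t(|\xi|)\xi/|\xi|,\qquad J_t=\det\Phi_t'.
\]
The map $\Phi_t$ is smooth and odd in $\xi$ and entire in $t$, and
$\overline{\Phi_t}=\Phi_{-\bar t}$. From now on $t$ ranges over a sufficiently
thin open rectangle $\mathcal O\supset I$ centered at $0$. There $J_t\ne0$, and
we define $J_t^{1/2}$ by continuity from $J_0^{1/2}=1$. We fix $a$ and
$\rho$ by
\[
\sup|\IM\Phi_t|<a<\delta_0/2,\qquad \rho(x)=e^{-a\la x\ra}.
\]
We also fix $R$ so large that $w$ (resp.\ $\chi$) is supported in $[0,R)$ and
$|\Phi_t(\xi)|\le R$ for $|\xi|\le R$. We always assume that $hR$ is small.

\subsection{The distorted operators}

We may assume $\mu<1$. We put
$\Psi(\xi)=C_N|\xi|^{\mu-d}\la\xi\ra^{-N}$, where $N$ is arbitrarily large.

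\begin{lemma}\label{lem-kernel}
For $\xi\ne\eta$, the function $\hat V_1(\Phi_t(\xi)-\Phi_t(\eta))$ continues
analytically from small imaginary $t$ to $\mathcal O$, and it is bounded by
$\Psi(\xi-\eta)$. For $m\in\ZZ^d\setminus\{0\}$ and $\xi,\eta\in\Lambda_h$, the
same holds with $2\pi m/h$ added to both arguments.
\end{lemma}

\begin{proof}
There is nothing to prove in case (II). Let $\psi$ be smooth with
$0\le\psi\le1$, equal to $0$ on a large ball and to $1$ near infinity.
For a unit vector $e$, consider the contour
\[
Z(x)=e^{i\theta\psi(x)}\bigl(x-ic'\psi(x)|x|e\bigr),\qquad x\in\RR^d.
\]
In case (I) we take $\theta=0$ and $c<c'<c_0$. In case (III) we take
$|\theta|\le\theta_1$ with $t_0<\theta_1<\theta_0$, and $c'$ small; then
$V_1(Z)$ is defined by means of $V_1^{\theta\psi(x)}$.

The integral $\int e^{-iZ\cdot\zeta}V_1(Z)dZ$ is analytic in $\zeta$ where
$|\IM(e^{i\theta}\zeta)|<c'e\cdot\RE(e^{i\theta}\zeta)$. By Stokes' theorem it
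is locally independent of $(\theta,e)$. For $\theta=0$ and real $\zeta$ it
equals $\hat V_1$, as one sees by pairing with a test function supported in
$\{e\cdot\zeta>0\}$ and moving the contour back to $\RR^d$. Thus $\hat V_1$
continues, along $\theta$, to the cones
$|\IM(e^{i\theta}\zeta)|<c'|\RE(e^{i\theta}\zeta)|$.

In smaller cones, and for bounded $\zeta$, the integrand is
$O(\la x\ra^{-\mu}e^{-c''|x||\zeta|})$. Hence
$|\hat V_1(\zeta)|\lesssim|\zeta|^{\mu-d}$ there. For $\theta=0$ and bounded
$\IM\zeta$, the integral is bounded as $|\zeta|\to\infty$. Applying this to the
derivatives of $V_1$ gives rapid decay. Since $V_1\to0$, the distribution
$\hat V_1$ has no part supported at the origin.

It remains to locate $\zeta=\Phi_t(\xi)-\Phi_t(\eta)$. Let $t\in I$. In case
(I), $\RE\zeta=\xi-\eta$ and $|\IM\zeta|\le c|\xi-\eta|$. In case (III), let
$|\xi|\ge|\eta|$ and $\theta=t\chi(|\xi|)$. Then
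\[
|e^{i\theta}\zeta-(\xi-\eta)|\le t_0|\eta|\,|\chi(|\xi|)-\chi(|\eta|)|
\le t_0\sup|r\chi'|\,|\xi-\eta|,
\]
and $\theta=0$ if $|\xi-\eta|\ge2R$. Passing from $I$ to $\mathcal O$ changes
$\zeta$ by a small multiple of $|\xi-\eta|$. This proves the first claim.

Let $m\ne0$. If $|\xi|,|\eta|\ge R$, there is no distortion. Otherwise
$|\xi-\eta+2\pi m/h|\gtrsim1/h$, and the distortion changes the argument by
$O(1)$. This proves the second claim.
\end{proof}

Let $X^\sigma=L^2(\RR^d,(2\pi)^{-d}\la\xi\ra^{2\sigma}d\xi)$, with norm
$\|\cdot\|_\sigma$. Let $X_h=L^2(\Lambda_h)\subset X^0$, and let $P_h$ be the
projection onto $X_h$. We write
\[
[g,g']=(2\pi)^{-d}\int g(\xi)g'(-\xi)d\xi,\qquad
g^*(\xi)=\overline{g(-\xi)},
\]
so that $[g,g^*]=\|g\|_0^2$. We define
\[
E_tg(x)=(2\pi)^{-d}\int e^{ix\cdot\Phi_t(\xi)}J_t(\xi)^{1/2}g(\xi)d\xi,
\qquad U_tf=J_t^{1/2}\hat f\circ\Phi_t.
\]
Then $[U_tf,g]=\la f,E_tg\ra$ and $\overline{E_tg}=E_{-\bar t}g^*$.
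The operator $E_0$ is the inverse Fourier transform, and $E_t-E_0$ involves
only $|\xi|\le R$. So every derivative of $\rho(E_t-E_0)g$ is
$O(e^{-c|x|}\|g\|_\sigma)$ for some $c>0$ and any $\sigma$. Therefore
\begin{equation}\label{map}
\rho E_t:X^\sigma\to H^\sigma,\qquad U_t\rho:H^\sigma\to X^\sigma,\qquad
\rho E_t:X_h\to\ell^2(h\ZZ^d)
\end{equation}
are bounded, uniformly in $t$ and $h$. For lattice functions we define
$U_{h,t}f\in X_h$ by $[U_{h,t}f,g]=\la f,E_tg\ra_h$, $g\in X_h$.

Let $V_{1,t}$ be the operator with integral kernel
\[
(2\pi)^{-d}J_t(\xi)^{1/2}\hat V_1(\zeta)J_t(\eta)^{1/2},\qquad
\zeta=\Phi_t(\xi)-\Phi_t(\eta).
\]
We define $V_{1,h,t}$ on $X_h$ by replacing $\hat V_1(\zeta)$ with
\begin{equation}\label{alias1}
\sum_{m\in\ZZ^d}\hat\phi(h\zeta+2\pi m)\hat V_1(\zeta+2\pi m/h),
\end{equation}
where $\hat\phi=1$ in case (c). By Lemma~\ref{lem-kernel} and Schur's test,
these operators are uniformly bounded and analytic in $t$.

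Let $W=V_2+V_3$ and $T_h(\zeta)=2h^{-2}\sum_j(1-\cos h\zeta_j)$. We consider the
symmetric bilinear forms
\begin{align*}
q_t(g,g')&=[\Phi_t^2g,g']+[V_{1,t}g,g']+\la W,E_tg\,E_tg'\ra,\\
q_{h,t}(g,g')&=[T_h(\Phi_t)g,g']+[V_{1,h,t}g,g']+\la W_h,E_tg\,E_tg'\ra_h.
\end{align*}
The first is defined on $\mathcal D=\{g\in X^1\mid V_3^{1/2}E_0g\in L^2\}$ and
the second on $X_h$. Both are analytic in $t$.

For small imaginary $t$, the map $\Phi_t$ is a real diffeomorphism preserving
$\Lambda_h$. Then $E_t$ is unitary from $X^0$ to $L^2$ and from $X_h$ to
$\ell^2$, and it carries $q_t$ and $q_{h,t}$ to the forms of $H$ and $H_h$.
For $V_{1,h,t}$ this is Poisson's formula.

\begin{lemma}\label{lem-dense}
Let $t\in I$. The functions $U_tf$ with $f\in L^2$ compactly supported are dense
in $X^0$. The functions $U_{h,t}f$ with $f$ finitely supported are dense in
$X_h$.
\end{lemma}

\begin{proof}
Suppose $g$ annihilates these functions, and put $G=J_t^{1/2}g(-\cdot)$.
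By \eqref{map} and truncation, $\int F(\Phi_t)G\,d\xi=0$ for
$F(\zeta)=(n/\pi)^{d/2}e^{-n(\zeta-\xi_0)^2}$. In the lattice case the same
holds for the periodization of $F$.

If $|\xi_0|>2R$, then $\RE(\Phi_t(\xi)-\xi_0)^2>0$ on $|\xi|\le R$. Letting
$n\to\infty$ at Lebesgue points $\xi_0$, we find that $G$ is supported in
$|\xi|\le2R$. It follows that $G$ annihilates all polynomials in $\Phi_t$.
In the continuous case, differentiate $E_tg=0$ at $x=0$. In the lattice case,
expand $\zeta_j=(ih)^{-1}\log e^{ih\zeta_j}$ in powers of $e^{ih\zeta_j}-1$.

By Mergelyan's theorem, polynomials are dense in the continuous functions on a
Jordan arc. So $|\xi|/\gamma_t(|\xi|)$ is, on $|\xi|\le2R$, a uniform limit of
polynomials in $\Phi_t(\xi)^2=\gamma_t(|\xi|)^2$. Hence each $\xi_j$ is a
uniform limit of polynomials in $\Phi_t$, and $G=0$ by the Weierstrass theorem.
\end{proof}

\section{Continuum limit of resonances}

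All constants are uniform in small $h$ and in $t\in\mathcal O$. We often omit
$t$ from $\Phi_t$ and $E_t$. On $X_h$ we have
$\|g\|_{\sigma+j}\lesssim h^{-j}\|g\|_\sigma$ for $j\ge0$.

\subsection{The kinetic term and the analytic term}

On $\Lambda_h$ we have $T_h(\xi)\ge4\xi^2/\pi^2$ and
\begin{equation}\label{kin}
T_h(\Phi)-\Phi^2=-\frac{h^2}{12}\sum_j\Phi_j^4+O(h^4\la\xi\ra^6)
=O(h^2\la\xi\ra^4).
\end{equation}
We put $M_{ij}=\int x_ix_j\phi(x)dx$.

\begin{lemma}\label{lem-V1}
We have $V_{1,h,t}-P_hV_{1,t}P_h=K_h+K_h'$, where $\|K_h\|=O(h)$ and
\[
|[K_h'g,g']|\lesssim h^{\sigma+\sigma'}\|g\|_\sigma\|g'\|_{\sigma'}
\qquad(\sigma,\sigma'\ge0).
\]
If $\nabla\hat\phi(0)=0$, then
$K_h=\frac{h^2}2\sum M_{ij}P_h(\partial_i\partial_jV_1)_tP_h+O(h^3)$.
\end{lemma}

\begin{proof}
Let $K_h$ come from $(\hat\phi(h\zeta)-1)\hat V_1(\zeta)$, and let $K_h'$ come
from the terms $m\ne0$ of \eqref{alias1}. The claims on $K_h$ follow from
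Taylor's formula and Schur's test, since $|\zeta|\lesssim|\xi-\eta|$.

If $\xi$ or $\eta$ lies in $\Lambda_{2h}$, then
$|\xi-\eta+2\pi m/h|\gtrsim|m|/h$. So this part of $K_h'$ has norm
$O(h^\infty)$. The remaining part is bounded, and
$\la\xi\ra,\la\eta\ra\gtrsim1/h$ on the support of its kernel.
\end{proof}

\subsection{The singular term}

Let $\mathcal B_N$ be the set of $g$ with $\|g\|_0\le1$ that are supported in
$|\xi|\le N$. Every derivative of $\rho Eg$ is $O(e^{-c|x|})$ uniformly on
$\mathcal B_N$. So $\rho E\mathcal B_N$ is precompact in $H^2$ and in
$L^\infty$. For $g,g'\in X_h$ and $t,t'\in\mathcal O$ we put
\[
D_h(g,g')=\la V_{2,h},E_tg\,E_{t'}g'\ra_h-\la V_2,E_tg\,E_{t'}g'\ra.
\]

\begin{lemma}\label{lem-V2}
Let $\phi$ be of second order. Suppose that
$\rho^{-2}V_2:H^{1+s}\to H^{s-1}$ is bounded, where $0\le s\le1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
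\item $|D_h(g,g')|\lesssim
h^{2s}\|\rho^{-2}V_2\|_{H^{1+s}\to H^{s-1}}\|g\|_{1+s}\|g'\|_{1+s}$.
\item If $s\in\{0,1\}$ and $v_h\in X_h$ is bounded in $X^1$, then
$h^{-s}D_h(g,v_h)\to0$ uniformly for $g\in\mathcal B_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\la V_{2,h},f\ra_h=\la V_2,Q_hf\ra$, where
\begin{equation}\label{Qh}
Q_hf(y)=h^d\sum_{x\in h\ZZ^d}\phi_h(x-y)f(x).
\end{equation}
With $e_m(y)=e^{-2\pi im\cdot y/h}$, Poisson's formula gives
\[
Q_h(e^{i\zeta\cdot y})=\sum_m\hat\phi(2\pi m-h\zeta)e_m(y)e^{i\zeta\cdot y}.
\]
We expand
$\hat\phi(2\pi m-\zeta-\zeta')=\sum c_{m\alpha\beta}\zeta^\alpha\zeta'^\beta$.
By Cauchy's estimate,
$|c_{m\alpha\beta}|\lesssim5^{-|\alpha|-|\beta|}\prod_j\la m_j\ra^{-3}$.
Since $|h\Phi_j|\le\pi$ on $\Lambda_h$, we obtain
\begin{equation}\label{expand}
\la V_{2,h},E_tg\,E_{t'}g'\ra_h=\sum_{m,\alpha,\beta}c_{m\alpha\beta}
F_m\bigl((h\Phi_t)^\alpha g,(h\Phi_{t'})^\beta g'\bigr),
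\end{equation}
where $F_m(g,g')=\la V_2,e_mE_tg\,E_{t'}g'\ra$. The interchanges are justified
because, for fixed $h$, the series of functions converge in $\rho^{-2}H^1$,
while $\rho^{-2}V_2\in H^{-1}$. As $\phi$ is of second order, $D_h$ is the sum
of the terms with $|\alpha|+|\beta|\ge2$.

By \eqref{map},
\[
|F_m(g,g')|\lesssim\|e_m\rho E_tg\|_{H^{1-s}}\|\rho E_{t'}g'\|_{H^{1+s}}
\lesssim\la m\ra h^{s-1}\|g\|_0\|g'\|_{1+s}.
\]
We interpolate this with the bound obtained by exchanging $g$ and $g'$, and
then lower the indices using the support in $\Lambda_h$. This gives
\begin{equation}\label{Fm}
|F_m(g,g')|\lesssim\la m\ra h^{\sigma+\sigma'-2}\|g\|_\sigma\|g'\|_{\sigma'}
\qquad(\sigma,\sigma'\ge0,\ \sigma+\sigma'\le1+s).
\end{equation}
We also have
$\|(h\Phi)^\alpha g\|_\sigma\lesssim4^{|\alpha|}h^j\|g\|_{\sigma+j}$ for real
$0\le j\le|\alpha|$.

To prove (1), use \eqref{Fm} with $(\sigma,\sigma')=(0,1+s)$ if $|\alpha|\ge2$,
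with $(1+s,0)$ if $|\beta|\ge2$, and with $(s,s)$ if $|\alpha|=|\beta|=1$.
Each term is
$O(\la m\ra4^{|\alpha|+|\beta|}h^{2s})\|g\|_{1+s}\|g'\|_{1+s}$, and the series
converges.

In (2), the terms with $\alpha\ne0$ sum to $O(h^{1+s})$. To see this, use
$(\sigma,\sigma')=(s,1)$ if $|\alpha|\ge2$ and $(1+s,0)$ if $|\alpha|=1$.
For $\alpha=0$ and $|\beta|\ge2$, put $y_h=h^{-s}(h\Phi_{t'})^\beta v_h$. Then
\[
h^{-s}F_m(g,(h\Phi_{t'})^\beta v_h)=\la\rho^{-1}V_2E_tg,\ e_m\rho E_{t'}y_h\ra.
\]
The first factor ranges over a precompact subset of $H^{s-1}$. The second is
$O(\la m\ra4^{|\beta|})$ in $H^{1-s}$. By dominated convergence it suffices to
show that the second factor tends to $0$ as a distribution.

If $s=0$, then $\|y_h\|_0=O(h)$. If $s=1$, then $\|y_h\|_{-1}=O(h)$, which
settles $m=0$ and allows us to replace $E_{t'}$ by $E_0$. For $m\ne0$, the
function $e_mE_0y_h$ is bounded in $L^2$ and its Fourier transform vanishes on
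$\Lambda_h$. So it tends weakly to $0$.
\end{proof}

The next lemma reduces cases (b) and (c) to case (a).

\begin{lemma}\label{lem-compare}
In cases (b) and (c), let $q^B_{h,t}$ be the form defined with the kernel $B$.
Then $|(q_{h,t}-q_{h,t}^B)(g,g')|\le o(1)\|g\|_1\|g'\|_1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-V1} handles $V_1$. In case (c), $\rho^{-2}(V_2-B_h*V_2)\to0$
uniformly, and we use \eqref{map}.

In case (b), compactness shows that the part of $|V_2|$ on
$\{|V_2|>N\}\cup\{|x|>N\}$ is small in the norm
$\|Z\|_*=\|\rho^{-2}Z\|_{H^1\to H^{-1}}$ for large $N$. We approximate the rest
in $L^{d+1}$ by continuous functions. Thus $V_2=\tilde V+Z$, where
$\tilde V\in C_c$ and $\|\,|Z|\,\|_*$ is arbitrarily small. The function
$\tilde V$ is handled as in case (c).

Since $\sum_{n\in\ZZ^d}B(\cdot-n)=1$, we have
$|\phi|+B\le\sum_nc_nB(\cdot-n)$, with $c_n=c_{-n}\ge0$ decaying faster than
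any exponential. The right side is a multiple of a second order kernel
$\tilde\phi$. Lemma~\ref{lem-V2}~(1), with $s=0$ and $t'=-\bar t$, gives
\[
\la\tilde\phi_h*|Z|,|E_tg|^2\ra_h\lesssim\|\,|Z|\,\|_*\|g\|_1^2.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem-spline}
Let $\phi$ be a spline kernel, let $u$ be finitely supported on $h\ZZ^d$, and
put $w=(Q_h|u|^2)^{1/2}$ with $Q_h$ as in \eqref{Qh}. Then
\[
\|w\|=\|u\|,\qquad\la V,w^2\ra=\la V_h,|u|^2\ra_h,\qquad
\|\nabla w\|^2\le\la T_hu,\bar u\ra_h.
\]
\end{lemma}

\begin{proof}
The two equalities are immediate. The function $p=w^2$ is nonnegative,
compactly supported and $C^{1,1}$. So $w$ is Lipschitz, and
$|\partial_jw|^2=(\partial_jp/2)^2/p$ where $p>0$.

The function $(x,y)\mapsto x^2/y$, $y>0$, is convex and homogeneous of degree
one. This allows us to remove the convolution with $\nu$. When we estimate
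$\partial_jw$, it also allows us to remove the averaging in the other
variables. By scaling, we may thus assume $\phi=B$, $d=1$ and $h=1$.

Put $p_n=|u(n)|^2$ and $A_\pm=(p_n+p_{n\pm1})/2$. At the point $n-\frac12+r$,
$0\le r\le1$, we have
\begin{align*}
p&=(1-r)\bigl((1-r)A_-+rp_n\bigr)+r\bigl(rA_++(1-r)p_n\bigr),\\
p'/2&=(1-r)(p_n-A_-)+r(A_+-p_n).
\end{align*}
By convexity again,
\[
\int_{n-1/2}^{n+1/2}|w'|^2\le
\sum_\pm\int_0^1\frac{r(A_\pm-p_n)^2}{rA_\pm+(1-r)p_n}\,dr.
\]
We sum over $n$ and collect the two terms belonging to the edge $\{n,n+1\}$.
Write $p_n=A(1-x)$ and $p_{n+1}=A(1+x)$, where $|x|\le1$. The two terms add up
to
\[
Ax^2\int_0^1\frac{2r\,dr}{1-(1-r)^2x^2}=A\sum_{j\ge1}\frac{x^{2j}}{j(2j-1)}.
\]
On the other hand,
\[
(\sqrt{p_{n+1}}-\sqrt{p_n})^2=2A(1-\sqrt{1-x^2})
=A\sum_{j\ge1}\frac2{4^j}\binom{2j}j\frac{x^{2j}}{2j-1}.
\]
The second series dominates the first, because $\binom{2j}j\ge4^j/(2j)$.
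(This is the known comparison of the Jensen--Shannon divergence with the
Hellinger distance; cf.\ \cite{T}.) Finally,
$(\sqrt{p_{n+1}}-\sqrt{p_n})^2\le|u(n+1)-u(n)|^2$.
\end{proof}

In particular $\inf\sigma(H_h)\ge\inf\sigma(H)$ for spline kernels. We put
\[
\tn{g}^2=\|g\|_1^2+\la V_3,|E_0g|^2\ra,\qquad
\tn{g}_h^2=\|g\|_1^2+\la V_{3,h},|E_0g|^2\ra_h.
\]

\begin{lemma}\label{lem-coer}
The forms $q_t$ and $q_{h,t}$ are uniformly bounded in these norms. There is
$L$ such that
\[
\RE q_t(g,g^*)+L\|g\|_0^2\gtrsim\tn{g}^2,\qquad
\RE q_{h,t}(g,g^*)+L\|g\|_0^2\gtrsim\tn{g}_h^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-compare} it suffices to treat case (a). Boundedness follows
from \eqref{map}, Lemma~\ref{lem-V2} with $s=0$, and the bounds
$|(E_t-E_0)g|\lesssim\rho^{-1}\|g\|_0$ and
$\la V_{3,h},\rho^{-2}\ra_h\lesssim1$.

Lemma~\ref{lem-spline} and Assumption~\ref{asm1}~(4) give
\[
H_h\ge(1-b)T_h-C.
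\]
Thus $q_{h,0}(g,g^*)+(C+1)\|g\|_0^2\gtrsim\|g\|_1^2$. The $V_3$ term is
$q_{h,0}$ minus terms that are $O(\|g\|_1^2)$, so it is controlled too.
This proves the claim for $t=0$.

The form $q_{h,t}-q_{h,0}$ vanishes when both arguments are supported in
$|\xi|>R$. Also $\tn{1_{|\xi|\le R}\,g}_h\lesssim\|g\|_0$. Therefore
$|(q_{h,t}-q_{h,0})(g,g^*)|\lesssim\tn{g}_h\|g\|_0$, which is absorbed by
increasing $L$. The argument for $q_t$ is the same.
\end{proof}

We denote by $H_t$ and $H_{h,t}$ the operators defined by $q_t$ and $q_{h,t}$.

\subsection{Convergence of the resolvents}

Fix $t\in I$, and take $L$ as in Lemma~\ref{lem-coer} with $L>2R^2$. We put
\begin{align*}
A&=(H_t+L)^{-1},&A_h&=(H_{h,t}+L)^{-1}P_h,\\
S&=(\Phi^2+L)^{-1},&S_h&=(T_h(\Phi)+L)^{-1}P_h.
\end{align*}
By \eqref{kin}, $\|S_h-S\|=O(h^2)$.

\begin{prop}\label{prop-conv}
The operator $A-S$ is compact, and $\|A_h-A\|\to0$.
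\end{prop}

\begin{proof}
By Lemmas~\ref{lem-compare} and \ref{lem-coer}, we may assume case (a).
We claim that, along any sequence $h\to0$,
\begin{equation}\label{claim}
f_h\rightharpoonup f\text{ in }X^0\quad\Longrightarrow\quad
(A_h-S_h)f_h\to(A-S)f\text{ in }X^0.
\end{equation}
This suffices. Indeed, given $f_n\rightharpoonup0$, the case of constant
sequences lets us choose $h_n\to0$ with
$\|(A_{h_n}-S_{h_n}-A+S)f_n\|_0\le1/n$. Then $(A-S)f_n\to0$ by \eqref{claim},
so $A-S$ is compact. Norm convergence now follows by applying \eqref{claim} to
a weakly convergent subsequence of almost maximizing unit vectors.

Put $g_h=A_hf_h$ and $Y_h=P_hf_h-(T_h(\Phi)+L)g_h$. By Lemma~\ref{lem-coer},
$\tn{g_h}_h$ and $\|Y_h\|_{-1}$ are bounded. Passing to a subsequence, we may
assume $g_h\rightharpoonup g$ in $X^1$. We show that $g\in\mathcal D$ and that,
uniformly for $g'\in\mathcal B_N$,
\begin{equation}\label{Yh}
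[Y_h,g']=[V_{1,h,t}g_h,g']+\la W_h,Eg_h\,Eg'\ra_h
\to[V_{1,t}g,g']+\la W,Eg\,Eg'\ra.
\end{equation}

For $V_1$ we use Lemma~\ref{lem-V1} and the compactness of
$1_{|\xi|\le N}V_{1,t}$. By Lemma~\ref{lem-kernel}, this operator is a norm
limit of Hilbert--Schmidt operators. For $V_2$ we use
Lemma~\ref{lem-V2}~(2) and the precompactness of
$\rho^{-1}V_2E\mathcal B_N$ in $H^{-1}$.

For $V_3$, let $v^\flat$ be the step function equal to $v(x)$ on
$x+[0,h)^d$, $x\in h\ZZ^d$. For $y\in[0,h)^d$, Parseval's identity gives
$\|E_0g_h(\cdot+y)-E_0g_h\|_{\ell^2}\lesssim h\|g_h\|_1$. Together with
Rellich's theorem, this shows that $(Eg_h)^\flat\to Eg$ in
$L^2_{\mathrm{loc}}$. Approximating $V_3$ by functions in $C_c$, we see that
$\rho^{-2}V_{3,h}^\flat\to\rho^{-2}V_3$ in $L^1$. Hence
$(V_{3,h}^{1/2}Eg_h)^\flat$, which is bounded in $L^2$, converges weakly to
$V_3^{1/2}Eg$. In particular $g\in\mathcal D$. Moreover
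$(V_{3,h}^{1/2}Eg')^\flat\to V_3^{1/2}Eg'$ in $L^2$ uniformly on
$\mathcal B_N$, and the limits form a precompact set. This proves \eqref{Yh}.

Thus $Y_h$ converges in $L^2_{\mathrm{loc}}$, necessarily to
$Y=f-(\Phi^2+L)g$. Also $q_t(g,g')+L[g,g']=[f,g']$ for compactly supported
$g'$. Such $g'$ are dense in $\mathcal D$, since the Fourier truncations of a
function in $C_c^\infty$ converge in $H^1\cap L^\infty$. Therefore $g=Af$.

Finally, the symbol of $S_h$ is $O(\la\xi\ra^{-2})$ and $Y_h$ is bounded in
$X^{-1}$. So $(A_h-S_h)f_h=-S_hY_h\to-SY=(A-S)f$ in $X^0$. The limit does not
depend on the subsequence, and \eqref{claim} follows.
\end{proof}

We use the following standard fact (cf.\ \cite{O}).

\begin{lemma}\label{lem-pert}
Let $\ve_h=\|A_h-A\|\to0$, and let $\lambda$ be an isolated eigenvalue of $A$
with Riesz projection $\Pi$ of finite rank. Then the spectrum of $A_h$ near
$\lambda$ coincides, with algebraic multiplicities, with that of an operator
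$\Pi A_h\Pi+O(\ve_h^2)$ on $\mathrm{Ran}\,\Pi$.
\end{lemma}

\begin{proof}
The Riesz projection of $A_h$ for a small circle around $\lambda$ is
$\Pi_h=\Pi+O(\ve_h)$. So $\Pi$ maps $\mathrm{Ran}\,\Pi_h$ isomorphically onto
$\mathrm{Ran}\,\Pi$, with inverse $\Theta=\Pi_h(\Pi\Pi_h\Pi)^{-1}=1+O(\ve_h)$.
Since $\Pi A\Theta=A$ on $\mathrm{Ran}\,\Pi$, we have there
$\Pi A_h\Theta=A+\Pi(A_h-A)\Theta=\Pi A_h\Pi+O(\ve_h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop-conv} and the analytic Fredholm theorem, the spectrum
of $H_t$ is discrete in the connected set $\CC\setminus\Gamma_t$, for $t\in I$.
Thus, for compactly supported $f,f'$, the function
\[
\mathcal M_t(z)=[(H_t-z)^{-1}U_tf,U_tf']
\]
is meromorphic there. For $z\le-L$ it is analytic in $t\in\mathcal O$, by
Lemma~\ref{lem-coer} and the Lax--Milgram theorem. It equals
$\la f',(H-z)^{-1}f\ra$ for small imaginary $t$, and hence for all $t$.

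Given $k_1\in\overline{\Sigma'}$, put $t_1=\tau(k_1)$. By \eqref{contour} there
is a domain $\Omega\Subset\CC\setminus\Gamma_{t_1}$ containing $k_1^2$ and
$-L-1$. For $t\in I$ near $t_1$, the curve $\Gamma_t$ stays away from $\Omega$.
So $\mathcal M_t=\mathcal M_{t_1}$ on $\Omega$ by the identity theorem.
Therefore $k\mapsto\mathcal M_{\tau(k)}(k^2)$ is meromorphic on $\Sigma'$.
Near $k=i$ it equals $\la f',(H-k^2)^{-1}f\ra$, so it is the required
continuation. The domains $\Sigma'$ exhaust $\Sigma$.

For fixed $h$, the operator $H_{h,t}-T_h(\Phi_t)$ is compact. This follows from
Lemma~\ref{lem-kernel}, \eqref{map} and the decay of $\rho^{-2}W_h$ at
infinity. The set $T_h(\Phi_t(\Lambda_h))$ lies within $O(h^2)$ of $\Gamma_t$,
by \eqref{kin} for $|\xi|\le R$ and by the radial monotonicity of $T_h$ for
$|\xi|\ge R$. So the same argument applies to $H_{h,t}$ and $U_{h,t}$, with the
same $\Omega$, when $h$ is small. Finitely many neighborhoods of points $k_1$
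cover $\overline{\Sigma'}$. This gives the continuation for $H_h$.

By Lemma~\ref{lem-dense}, the resonances near $k_1$ are exactly the eigenvalues
of $H_{t_1}$, respectively $H_{h,t_1}$, near $k_1^2$. The multiplicity is the
rank of the Riesz projection, and the order is that of the pole of the
resolvent. Proposition~\ref{prop-conv} and Lemma~\ref{lem-pert} now give the
convergence at resonances. If $k_1$ is not a resonance, then $(k_1^2+L)^{-1}$
has a neighborhood free of spectrum of $A_h$ for small $h$.
\end{proof}

\section{Error estimates}

In this section Assumption~\ref{asm2} holds, so $\mathcal D=X^1$.
We fix $t\in I$.

\begin{lemma}\label{lem-reg}
The operator $A:X^0\to X^{1+s}$ is bounded.
\end{lemma}

\begin{proof}
Let $g=Af$ and $u=E_tg$. Then
\begin{equation}\label{eq-g}
(\Phi^2+L)g+U_t(V_2u)=f-V_{1,t}g\in X^0.
\end{equation}
We have $E_tU_t=1$ on $C_c^\infty$ by analytic continuation in $t$, and hence
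on $\rho H^{-1}$ by \eqref{map}. Applying $E_t$ to \eqref{eq-g} gives
$(-\Delta+V_2+L)u\in\rho^{-1}L^2$. Since $\rho u\in H^1$, it follows that
$\rho u\in D(H)\subset H^{1+s}$. Then $V_2u\in\rho H^{s-1}$, and \eqref{map}
and \eqref{eq-g} give $g\in X^{1+s}$. The closed graph theorem gives the bound.
\end{proof}

For $g,g'\in X^2$ and $s=1$ we define the bounded form
\begin{equation}\label{kappa}
\begin{split}
\kappa(g,g')={}&-\frac1{12}\sum_j[\Phi_j^2g,\Phi_j^2g']\\
&+\frac12\sum_{i,j}M_{ij}\Bigl([(\partial_i\partial_jV_1)_tg,g']
+\la V_2,\partial_i\partial_j(Eg\,Eg')\ra\Bigr).
\end{split}
\end{equation}

\begin{prop}\label{prop-rate}
Under either set of hypotheses of Theorem~\ref{thm2}, $\|A_h-A\|=O(h^{2s})$.
If $s=1$ and $\phi$ is of second order, then
$h^{-2}[(A_h-A)f,f']\to-\kappa(Af,Af')$ for $f,f'\in X^0$.
\end{prop}

\begin{proof}
Put $\fa=q_t+L[\cdot,\cdot]$ and $\fa_h=q_{h,t}+L[\cdot,\cdot]$. If $\phi$ is
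of second order, then \eqref{kin} and Lemmas~\ref{lem-V1} and \ref{lem-V2} give
\begin{equation}\label{cons}
|(\fa_h-\fa)(g,g')|\lesssim h^{2s}\|g\|_{1+s}\|g'\|_{1+s}\qquad(g,g'\in X_h).
\end{equation}
In the last situation of Theorem~\ref{thm2}, we must also estimate the terms of
\eqref{expand} with $m\ne0$ and $|\alpha|+|\beta|\le1$. For $d\le3$ and $j=1,2$
we have $H^j\cdot H^2\subset H^j$ and
$\int\la\xi-\eta\ra^{-4}\la\xi\ra^{-2j}d\xi\lesssim\la\eta\ra^{-2j}$.
The bound on the Fourier transform of $\rho^{-2}V_2$ therefore gives
$|F_m(g,g')|\lesssim h^j\|g\|_j\|g'\|_2$ for $m\ne0$. So \eqref{cons} holds in
this situation too.

Let $g=Af$, $G=P_hg$ and $e=G-A_hf$, and define $g',G',e'$ similarly from $f'$.
By Lemma~\ref{lem-reg}, $\|G-g\|_1\lesssim h^s\|f\|_0$. For $v\in X_h$,
\begin{equation}\label{err}
\fa_h(e,v)=(\fa_h-\fa)(G,v)+\fa(G-g,v).
\end{equation}
Since $\|v\|_{1+s}\lesssim h^{-s}\|v\|_1$, the right side is
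$O(h^s\|f\|_0\|v\|_1)$. Hence $\|e\|_1\lesssim h^s\|f\|_0$ by
Lemma~\ref{lem-coer}. Expanding and using the symmetry of the forms, we find
\begin{align*}
\fa_h(e,e')&=\fa_h(G,G')-[f,G']-[G,f']+[A_hf,f'],\\
\fa(G-g,G'-g')&=\fa(G,G')-[f,G']-[G,f']+[Af,f'].
\end{align*}
Therefore
\begin{equation}\label{dual}
[(A_h-A)f,f']=-(\fa_h-\fa)(G,G')+\fa_h(e,e')-\fa(G-g,G'-g').
\end{equation}
Each term is $O(h^{2s}\|f\|_0\|f'\|_0)$, which proves the first claim.

Now let $s=1$ and let $\phi$ be of second order. We show that, for all
$g,g'\in X^2$,
\begin{equation}\label{limits}
\sup_{v\in X_h,\ \|v\|_1\le1}|(\fa_h-\fa)(G,v)|=o(h),\qquad
h^{-2}(\fa_h-\fa)(G,G')\to\kappa(g,g').
\end{equation}
By \eqref{cons} and density, we may assume that $g,g'$ are compactly supported.
The first statement then follows from \eqref{kin} and Lemmas~\ref{lem-V1} and
\ref{lem-V2}~(2).

For the second, \eqref{kin} and Lemma~\ref{lem-V1} give the kinetic term and
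the $V_1$ term of \eqref{kappa}. In \eqref{expand}, the terms with
$|\alpha|+|\beta|\ge3$ sum to $O(h^3)$, by \eqref{Fm} with $\sigma=\sigma'=1$.
Those with $|\alpha|+|\beta|=2$ and $m\ne0$ sum to $o(h^2)$ by the
Riemann--Lebesgue lemma, because $V_2\,Ev\,Ev'\in L^1$ for compactly supported
$v,v'$. Those with $m=0$ give the last term of \eqref{kappa}.

Since $\|G-g\|_1=o(h)$, \eqref{err} and \eqref{limits} give $\|e\|_1=o(h)$.
The second claim now follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $t=\tau(k)$ and apply Lemma~\ref{lem-pert} to $\lambda=(z+L)^{-1}$.
By Proposition~\ref{prop-rate}, the $z_{h,j}$ are the eigenvalues of an
$n\times n$ matrix $z+\mathcal N+O(h^{2s})$ with $\mathcal N^\ell=0$.
Taking the trace gives the first part of \eqref{rate}. The second part follows
from $\|(z+\mathcal N-z')^{-1}\|\lesssim|z-z'|^{-\ell}$ for $z'$ near $z$.

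Let $s=n=1$ and $H_tg=zg$, $g\ne0$. Since $A$ is symmetric for $[\cdot,\cdot]$,
we have $[g,g]\ne0$ and $\Pi=[\cdot,g]g/[g,g]$. Lemma~\ref{lem-pert} and
Proposition~\ref{prop-rate} give
\[
(z_{h,1}+L)^{-1}=\lambda-h^2\lambda^2\kappa(g,g)/[g,g]+o(h^2).
\]
This is the asserted expansion, with
\begin{equation}\label{kappa2}
\kappa=\kappa(g,g)/[g,g].\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We take $t=0$, $\rho=1$, $V_1=V_3=0$ and $V_2=V$. By duality and interpolation,
$V:H^1\to H^{-1}$ is bounded. So $V$ is uniformly locally in $H^{-1}$, and
$V_h$ is bounded for each $h$.

Formula \eqref{expand} holds for smooth $g,g'$ supported in the interior of
$\Lambda_h$, since $E_0g$ and $E_0g'$ are then Schwartz functions. It extends to
$X_h$ by \eqref{Fm}. Decay of $V$ plays no other role in
Lemma~\ref{lem-V2}~(1) or in Lemma~\ref{lem-coer} for $t=0$, and
Lemma~\ref{lem-reg} is now a hypothesis. Hence \eqref{dual} gives the estimate
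at $z=-L$. For other $z$ we use $(H_0-z)^{-1}=A(1-(z+L)A)^{-1}$, where $H_0$ is
$H_t$ at $t=0$, and the same formula for $A_h$.

An operator bound less than one implies $D(H)=H^2$ and a form bound less than
one. This gives the last statement.
\end{proof}

\section{Proof of optimality}

\begin{proof}[Proof of Theorem~\ref{thm4}]
(1) Put $p=2ik_0$, so that $\RE p=\delta_0$. Let $\omega\ge0$ be smooth, equal
to $0$ for $x\le1/2$ and to $x^{-2}$ for $x\ge1$. For small $\ve>0$ we set
\[
V(x)=\tfrac\ve2\,\omega(x)(e^{-px}+e^{-\bar px}).
\]
This potential is $O(e^{-\delta_0|x|})$. Both exponentials are bounded in the
sector $|\arg x|\le|\arg k_0|$. So $V$ is admissible in both ways.

The Jost solution $e^{ikx}j(x,k)$ is determined on $x\ge0$ by
\[
j(x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}V(y)j(y)dy.
\]
It is analytic for $\IM k>-\delta_0/2$, $k\ne0$. Let $k=k_0+ir$ with small
$r>0$. On $L^\infty(0,\infty)$, the integral operator has norm $O(\ve)$ and its
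$k$-derivative has norm $O(\ve\log(1/r))$. Hence $j=1+O(\ve)$ and
$\partial_kj=O(\ve\log(1/r))$.

From $\partial_xj(0)=-\int e^{2iky}Vj\,dy$ we get $\partial_xj(0)=O(\ve)$ and
\begin{align*}
\partial_k\partial_xj(0)
&=-i\ve\int y\,\omega(y)e^{-2ry}(1+e^{(p-\bar p)y})dy+O(\ve^2\log(1/r))\\
&=-i\ve(1+O(\ve))\log(1/r)+O(\ve).
\end{align*}
Thus $\beta(k)=\partial_xj(0)/j(0)$ is bounded as $r\to0$, while $\beta'(k)$ is
not. So $\beta$ is not meromorphic at $k_0$. For $x,y\le0$, the resolvent kernel
is
\[
\frac i{2k}e^{ik|x-y|}-\Bigl(\frac1{2ik+\beta(k)}+\frac i{2k}\Bigr)e^{-ik(x+y)}.
\]
Hence the resolvent is not meromorphic at $k_0$ either.

(2) Choose a finitely supported, normalized $u_h$ with
$\la H_hu_h,\bar u_h\ra_h\le\lambda_h(V)+h^2$, and put
$w_h=(Q_h|u_h|^2)^{1/2}$. By Lemma~\ref{lem-spline}, $w_h\ge0$ is normalized
and has energy at most $\lambda(V)+O(h^{2\sigma})$. The eigenvalue $\lambda(V)$
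is isolated and simple, with a continuous normalized eigenfunction $u>0$.
The spectral gap therefore gives $\|w_h-u\|_{H^1}=O(h^\sigma)$. Since
$H^1(\RR)$ is an algebra, $\|w_h^2-u^2\|_{H^1}=O(h^\sigma)$.

The difference $d_j=w_{2^{-j-1}}^2-w_{2^{-j}}^2$ is $C^1$ and piecewise
quadratic, with knots in $2^{-j-2}\ZZ$. Hence
$\|d_j\|_{H^2}\lesssim2^j\|d_j\|_{H^1}$. By interpolation,
$\|d_j\|_{H^{1+\sigma'}}\lesssim2^{-j(\sigma-\sigma')}$ for
$0\le\sigma'<\sigma$. Summing over $j$ gives $u^2\in H^{1+\sigma'}$. Therefore
$u\in H^{1+\sigma'}_{\mathrm{loc}}$ and
$V=\lambda(V)+u''/u\in H^{\sigma'-1}_{\mathrm{loc}}$.

(3) Consider the Banach space of real continuous functions supported in
$[-1,1]$. The functions $\lambda$ and $\lambda_h$ are continuous on it.
If the claim is false, Baire's theorem gives a ball in the open set
$\{\lambda<0\}$ on which $\lambda_h-\lambda\to0$ uniformly. Let $V$ be its
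center, and let $\chi\ge0$ be a small nonzero element of the space. The
potentials
\[
V^{(h)}=V+\chi\cos\bigl(2\pi mx/h-\arg\hat\phi(2\pi m)\bigr)
\]
lie in the ball. They tend to $V$ in $H^{-1}$, so
$\lambda(V^{(h)})\to\lambda(V)$. On the other hand, the discretization of
$V^{(h)}$ differs from that of $V+|\hat\phi(2\pi m)|\chi$ by $o(1)$ uniformly.
By Theorem~\ref{thm1}~(b),
\[
\lambda_h(V^{(h)})\to\lambda(V+|\hat\phi(2\pi m)|\chi)>\lambda(V),
\]
which is a contradiction.

(4) The operators $H_h$ are uniformly bounded below, so $\lambda_h(V)$ is the
eigenvalue converging to $-1$. We may compute $\kappa$ with $t=0$ and
$u=\pi^{-1/2}e^{-|x|}$. As $u$ is radial,
$\sum_j\|\partial_j^2u\|^2=\frac35\|\Delta u\|^2=3$. For $\phi=B$ we have
$M_{ij}=\delta_{ij}/4$, and $\la V,\Delta(u^2)\ra=8\pi u(0)^2=8$.
Hence $\kappa=-\frac3{12}+\frac18\cdot8=\frac34$.
\end{proof}

\end{document}
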